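\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HC}{\mathcal{H}_{\mathrm{HC}}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\dd}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\hT}{\widehat{\Theta}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\heat}{(\partial_t-\Delta_\eta)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title[Collapsing of the line bundle mean curvature flow]
{A direct proof of the collapsing theorem for the line bundle mean
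curvature flow on K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takahashi's theorem that, on a K\"ahler surface
satisfying a semipositivity condition, the hypercritical line bundle mean
curvature flow converges to a bounded solution of the deformed
Hermitian--Yang--Mills equation, smoothly off finitely many curves. The proof
uses no existence, regularity or uniqueness theorem for Monge--Amp\`ere
equations. The $C^0$-estimate is deduced from the second order estimate by a
doubling argument. We also find that the Lagrangian phase converges uniformly
on the whole surface, at the rate $O(t^{-1/2})$.
\end{abstract}

\maketitle

%==============Section 1==========================
\section{Introduction}

Fix a compact connected K\"ahler surface $(X,\alpha)$ and a closed real
$(1,1)$-form $\hF$. For $\phi\in C^\infty(X;\R)$, write $F=F_\phi:=\hF+\dd\phi$,
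and let $\lambda_1\geq\lambda_2$ be the eigenvalues of $F$ relative to $\alpha$.
The {\it Lagrangian phase} of $\phi$ is
\[
\Theta:=\arctan\lambda_1+\arctan\lambda_2 .
\]
Its cohomological counterpart $\hT$ is the principal argument of
$\int_X(\alpha+\I F)^2$. The {\it deformed Hermitian--Yang--Mills (dHYM)
equation} reads
\begin{equation}\label{dHYM}
\Im\Big(e^{-\I\hT}(\alpha+\I F_\phi)^2\Big)=0,
\end{equation}
and the {\it line bundle mean curvature flow} of Jacob--Yau \cite{JY17} is
\begin{equation}\label{flow}
\p_t\phi=\Theta-\hT .
\end{equation}
Let $\HC$ be the set of {\it hypercritical} potentials, namely those with
$\Theta>\frac\pi2$ on $X$.

By \cite[Theorem 1.2]{JY17}, when $\hT>0$ a smooth solution of \eqref{dHYM}
exists exactly when $\cot\hT\,[\alpha]+[\hF]$ is a K\"ahler class. Takahashi
\cite{Tak19} determined the limit of the flow when this class is only
semipositive. Our purpose is to give a simpler proof of his result.

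\begin{thm}[{\cite[Theorem 1.1]{Tak19}}]\label{main}
Suppose that
\[
\cot\hT\,\alpha+\hF\geq0,\qquad \hT>\frac\pi2,
\]
and let $\phi_0\in\HC$. Then the solution $\phi_t$ of \eqref{flow} exists for
all $t\geq0$, and each $F_{\phi_t}$ is K\"ahler. There are finitely many curves
$C_1,\dots,C_N$ of negative self-intersection and a bounded function
$\phi_\infty$ on $X$ with the following properties, where
$U:=X\setminus\bigcup_iC_i$.
\begin{enumerate}
\item $\phi_t\to\phi_\infty$ in $C^\infty_{\rm loc}(U)$ as $t\to\infty$.
\item $F_{\phi_\infty}$ is a K\"ahler current. On $U$ it is smooth and solves
\eqref{dHYM}.
\item On $X$, in the sense of currents, $F_{\phi_t}\to F_{\phi_\infty}$ and
$F_{\phi_\infty}$ solves \eqref{dHYM}.
\end{enumerate}
\end{thm}

The argument of \cite{Tak19} is modelled on that of Fang--Lai--Song--Weinkove
\cite{FLSW14} for the $J$-flow. It first constructs the limit by elliptic
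methods: \eqref{dHYM} is a degenerate complex Monge--Amp\`ere equation, which
has a bounded solution, unique up to a constant and smooth on $U$. This rests on
Yau's theorem, the pluripotential estimates of Eyssidieux--Guedj--Zeriahi
\cite{EGZ09} and the method of Tsuji \cite{Tsu88}. The solution then serves as a
barrier for the flow, and its uniqueness identifies the limit.

The closest later results that we know concern other flows or the elliptic
problem. Fu--Yau--Zhang \cite{FYZ24} proved the analogue of Theorem \ref{main}
for a flow driven by the cotangent of the phase. Murakami \cite{Mur24} obtained
weak convergence of that flow and of the $J$-flow in nef classes, again using
weak solutions of Monge--Amp\`ere equations. Boundary cases in higher dimensions
are treated in \cite{FYZZ26,FZ26,Liu26,Mur26}. In particular, Fu--Zhang
\cite{FZ26} use a barrier with logarithmic poles to get a global $C^0$-estimate
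for approximating $J$-equations, and transfer it to the $J$-flow by comparison.

The proof below works with the flow alone, and no auxiliary nonlinear equation
is solved. Let $\rho$ be the usual barrier with logarithmic poles on
$\bigcup_iC_i$, and let $m_p$ be the minimum of $p\phi-\rho$ over a finite time
interval. Because of semipositivity, one short computation gives the second
order estimate for all $p\geq1$, with constants polynomial in $p$. The mean
value inequality turns this estimate into
\[
m_{2p}\geq 2m_p-C(1+\log p).
\]
Dividing by $2p$ and summing over powers of two bounds $\phi$ from below. This
step replaces the theory of degenerate Monge--Amp\`ere equations. Once $\phi$ is
bounded, the inequality $\p_t^2\phi\leq C/t$ gives $|\Theta-\hT|\leq Ct^{-1/2}$
on all of $X$, whereas \cite{Tak19} gives convergence of the phase only on $U$.
Convergence of $\phi_t$ then follows by integration by parts. The volume
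functional and the continuity of energy functionals at singular potentials, both
used in \cite{Tak19}, are no longer needed.

Several ingredients are borrowed, although we prove them here. The evolution
inequality \eqref{evv} and long time existence go back to \cite{JY17}; see also
\cite[Section 3]{Tak19}. The first inequality of Proposition \ref{mono} and the
test function in the case $p=1$ of Lemma \ref{eigen} are in \cite{Tak19}, the
latter following \cite{SW08,Tsu88}. Deducing a zeroth order bound from a second
order bound and exponential integrability is an idea of Weinkove \cite{Wei04},
who used it for the $J$-flow in the K\"ahler case. The bound on $\p_t^2\phi$ is
of Aronson--B\'enilan type; compare \cite{GLZ20} for Monge--Amp\`ere flows.
Uniform convergence of the speed of the semistable $J$-flow was obtained in
\cite{Liu26} using elliptic comparison functions. Our last step adapts Calabi's
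uniqueness argument \cite{Cal57} and the Chern--Levine--Nirenberg inequality.

Section \ref{back} contains the basic formulas and the general results that we
quote. Long time existence is proved in Section \ref{long}, and the rest of
Theorem \ref{main} in Section \ref{conv}.

%==============Section 2==========================
\section{Background and notation}\label{back}

The hypotheses of Theorem \ref{main} are in force throughout. A dot denotes
$\p_t$, and $F_t:=F_{\phi_t}$. The letters $c,C$ stand for positive constants
determined by $(X,\alpha,\hF,\phi_0)$ and by the barrier $\rho$ fixed in Section
\ref{conv}. The value of $C$ may vary.

\subsection{Formulas}
Put
\[
\zeta:=\frac{(\alpha+\I F)^2}{\alpha^2}=(1+\I\lambda_1)(1+\I\lambda_2)
=ve^{\I\Theta},\qquad v:=|\zeta|.
\]
Let $\phi\in\HC$, so that $\frac\pi2<\Theta<\pi$. Since
$\arctan\lambda_2>\Theta-\frac\pi2$ and $\Re\zeta<0$, we have
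\begin{equation}\label{elem}
\lambda_2>-\cot\Theta>0,\qquad \lambda_1\lambda_2>1,\qquad
\lambda_1+\lambda_2\leq v\leq1+\lambda_1^2 .
\end{equation}
Taking real and imaginary parts of $\zeta\alpha^2$ and of its integral, we see
that $\frac\pi2<\hT<\pi$ and
\begin{equation}\label{cot}
\alpha^2-F^2=2\cot\Theta\;\alpha\wedge F,\qquad
\int_X(\alpha^2-F^2)=2\cot\hT\int_X\alpha\wedge F .
\end{equation}

We compute at a point in normal coordinates for $\alpha$ in which $F$ is
diagonal. There the Hermitian metric $\eta:=\alpha+F\alpha^{-1}F$ has Laplacian
$\Delta_\eta f=\sum_j f_{j\bar j}/(1+\lambda_j^2)$.

\begin{lem}\label{evol}
Along \eqref{flow} we have $\heat\Theta=0$. Wherever $F>0$, we also have
\begin{align}
\heat\ddot\phi&\leq-\lambda_2\,\ddot\phi^{\,2},\label{evtt}\\
\heat\log v&\leq B,\label{evv}
\end{align}
where $B\geq0$ depends only on the curvature of $\alpha$. Moreover, $\Theta$ is
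a concave function of $F$ on the cone $F>0$.
\end{lem}

\begin{proof}
Set $q_j:=(1+\I\lambda_j)^{-1}=(1-\I\lambda_j)/(1+\lambda_j^2)$. Let $D$ be
either $\p_t$ or a covariant derivative $\nabla_k$ of $\alpha$. Differentiating
$\log\zeta=\log\det(\mathrm{Id}+\I\alpha^{-1}F)$ gives
\begin{align}
D\log\zeta&=\I\sum_jq_j\,DF_{j\bar j},\label{D1}\\
\bar DD\log\zeta&=\I\sum_jq_j\,\bar DDF_{j\bar j}
+\sum_{j,l}q_jq_l\,|DF_{j\bar l}|^2.\label{D2}
\end{align}
For $D=\p_t$, the imaginary parts are
\[
\dot\Theta=\sum_j\frac{\dot F_{j\bar j}}{1+\lambda_j^2},\qquad
\ddot\Theta=\sum_j\frac{\ddot F_{j\bar j}}{1+\lambda_j^2}
-\sum_{j,l}\frac{(\lambda_j+\lambda_l)|\dot F_{j\bar l}|^2}
{(1+\lambda_j^2)(1+\lambda_l^2)} .
\]
If $F>0$, the last sum is at least $\lambda_2\dot\Theta^2$: keep the two terms
with $j=l$ and use Cauchy--Schwarz. This holds for any path of forms, and so
proves concavity. Along the flow, $\dot F=\dd\Theta$ and $\dot\Theta=\ddot\phi$,
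which gives $\heat\Theta=0$ and \eqref{evtt}.

The real part of \eqref{D1} is $\p_t\log v=-\sum_k\Im(q_k)\Theta_{k\bar k}$.
Hence, by \eqref{D2},
\begin{align*}
(\Delta_\eta-\p_t)\log v&=\Re\sum_k\bar q_k(\log\zeta)_{k\bar k}\\
&=\sum_{j,k}\Re(\I\,\bar q_kq_j)
\big(\p_k\p_{\bar k}F_{j\bar j}+\lambda_jR_{j\bar jk\bar k}\big)
+\sum_{j,k,l}\Re(\bar q_kq_jq_l)|\nabla_kF_{j\bar l}|^2,
\end{align*}
where $R$ is the curvature of $\alpha$. As $dF=0$, both
$\p_k\p_{\bar k}F_{j\bar j}$ and $\nabla_kF_{j\bar l}$ are symmetric in $j,k$.
The factor $\Re(\I\,\bar q_kq_j)$ is antisymmetric, so the terms
$\p_k\p_{\bar k}F_{j\bar j}$ cancel. The curvature terms are bounded because
$|q_k|\leq1$ and $|q_j\lambda_j|\leq1$. In the last sum, symmetrizing in $j,k$
replaces the coefficient by
\[
\Re(\bar q_kq_j)\Re(q_l)
=\frac{1+\lambda_j\lambda_k}{(1+\lambda_j^2)(1+\lambda_k^2)(1+\lambda_l^2)}>0 .
\]
This proves \eqref{evv}.
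\end{proof}

\subsection{Functionals}
Up to constant factors, the two integrals below are the increments of the
imaginary and real parts of the Calabi--Yau functional of \cite{CY18}. They keep
the flow from drifting by a constant.

\begin{prop}\label{mono}
Let $\phi_t$ be a solution of \eqref{flow} in $\HC$, let $s\leq t$, and put
$u:=\phi_t-\phi_s$. Then
\begin{equation}\label{two}
\int_Xu\,\alpha\wedge(F_s+F_t)\leq0\leq
\int_Xu\,(F_s^2+F_s\wedge F_t+F_t^2-3\alpha^2).
\end{equation}
In particular, $\sup_X\phi_t\geq\inf_X\phi_0$.
\end{prop}

\begin{proof}
By \eqref{elem}, the measures $\alpha\wedge F$ and $F^2-\alpha^2$ are positive.
By \eqref{cot} and the concavity of $\cot$ and $\tan$ on $(\frac\pi2,\pi)$,
\begin{align*}
0&=\int_X(\cot\Theta-\cot\hT)\,\alpha\wedge F
\leq-\frac1{\sin^2\hT}\int_X\dot\phi\;\alpha\wedge F,\\
0&=\int_X(\tan\Theta-\tan\hT)(F^2-\alpha^2)
\leq\frac1{\cos^2\hT}\int_X\dot\phi\,(F^2-\alpha^2).
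\end{align*}
The integrals in \eqref{two} vanish at $t=s$. By Stokes' theorem, their
$t$-derivatives are $2\int_X\dot\phi\,\alpha\wedge F_t$ and
$3\int_X\dot\phi\,(F_t^2-\alpha^2)$. This gives \eqref{two}.

The arithmetic--geometric mean inequality gives
$F_s\wedge F_t\geq\sqrt{F_s^2\cdot F_t^2}>\alpha^2$. So the measure on the right
of \eqref{two} is positive, and $\sup_Xu\geq0$. Now take $s=0$.
\end{proof}

\subsection{Standard results}
Besides short time existence and the maximum principle, we use the following
general facts.

\smallskip\noindent
{\bf (A) Curves} \cite[Proposition 4.5]{SW08}. If $\beta\in H^{1,1}(X;\R)$ has
$\beta^2>0$ and $\beta\cdot[\alpha]>0$, then there are $N\geq0$ curves $C_i$ of
negative self-intersection and numbers $a_i>0$ such that
$\beta-2\pi\sum_ia_i[C_i]$ is K\"ahler.

\smallskip\noindent
{\bf (B) Exponential integrability} (\cite[Theorem 4.4.5]{Hor90},
\cite[Proposition 2.1]{Tia87}). For a K\"ahler form $\omega$ there are
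$\sigma,C>0$ such that $\int_Xe^{-\sigma(f-\sup f)}\alpha^2\leq C$ for every
$\omega$-PSH function $f$. In particular
$\int_X(\sup f-f)\,\alpha^2\leq C/\sigma$.

\smallskip\noindent
{\bf (C) Mean value inequality.} If $g\in C^2(X)$, $g\geq0$, $\max g=1$ and
$\Delta_\alpha g\geq-M$ with $M\geq1$, then $1\leq CM^2\int_Xg\,\alpha^2$.
Indeed, in real dimension four the heat kernel is at most $C\tau^{-2}$ for
$0<\tau\leq1$. Thus
$g-M\tau\leq e^{\tau\Delta_\alpha}g\leq C\tau^{-2}\int_Xg\,\alpha^2$, and we
take $\tau=1/(2M)$.

\smallskip\noindent
{\bf (D) Interior regularity.} Let $K\subset V\subset X$ with $K$ compact and
$V$ open. Suppose that a smooth solution of \eqref{flow} satisfies
$|\phi|\leq\Lambda$ and $\Lambda^{-1}\alpha\leq F\leq\Lambda\alpha$ on
$V\times[t-\tau,t]$. Then each norm $\|\phi_t\|_{C^r(K)}$ is bounded in terms of
$r,K,V,\tau,\Lambda,\alpha,\hF$. Under these bounds the equation is uniformly
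parabolic, and it is concave by Lemma \ref{evol}. So this is the Evans--Krylov
estimate in its form for complex Hessians \cite{Chu16,Kry82,Wan12}, followed by
the Schauder estimates.

\smallskip\noindent
{\bf (E) Products of currents} \cite{BT82}. If $f$ is a bounded $\hF$-PSH
function, then $F_f^2$ and $\alpha\wedge F_f$ are well-defined measures which
put no mass on curves. We need this only for assertion (3) of Theorem
\ref{main}.

%==============Section 3==========================
\section{Long time existence}\label{long}

\begin{thm}\label{ltime}
The flow starting at $\phi_0\in\HC$ exists for all $t\geq0$ and stays in $\HC$.
There is $c>0$ such that $F_t\geq c\alpha$ and $t\ddot\phi\leq1/c$.
\end{thm}

\begin{proof}
Let $[0,T)$ be the maximal interval of existence. Since $\heat\Theta=0$, the
maximum principle gives $\Theta\geq\inf_X\Theta(\phi_0)>\frac\pi2$. By
\eqref{elem}, $\lambda_2\geq c:=-\cot\inf_X\Theta(\phi_0)$. By \eqref{evv} we
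have $\lambda_1\leq v\leq Ce^{Bt}$, and clearly $|\dot\phi|\leq\frac\pi2$. If
$T$ were finite, (D) would bound all derivatives of $\phi_t$ as $t\to T$, and
the flow would extend past $T$. So $T=\infty$.

At a positive maximum of $t\ddot\phi$ on $X\times[0,T']$, with $T'<\infty$,
inequality \eqref{evtt} gives $0\leq\ddot\phi-ct\ddot\phi^{\,2}$. Hence
$t\ddot\phi\leq1/c$.
\end{proof}

%==============Section 4==========================
\section{Convergence of the flow}\label{conv}

Set $b:=-\cot\hT>0$, so that $\hT=\frac\pi2+\arctan b$. By assumption
$\hO:=\hF-b\alpha\geq0$, and in particular $\hF$ is K\"ahler. By \eqref{cot},
$[\hO]^2=(1+b^2)[\alpha]^2>0$. The semipositive form $\hO$ is therefore not
identically zero, and $[\hO]\cdot[\alpha]>0$.

Apply (A) to $[\hO]$, and let $U:=X\setminus\bigcup_iC_i$, a connected dense
open set. Choose defining sections $\xi_i$ of the curves $C_i$ and Hermitian
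metrics $h_i$ on their line bundles. By the Poincar\'e--Lelong formula and the
$\p\bp$-lemma, there are $f\in C^\infty(X;\R)$ and $\delta>0$ such that
\[
\rho:=f+\sum_ia_i\log|\xi_i|_{h_i}^2
\qquad\text{satisfies}\qquad
\hO+\dd\rho\geq\delta\alpha,\quad\sup_X\rho=0 .
\]
The functions $\rho$ and $\phi_t$ are $\hF$-PSH. We let $\sigma$ be the exponent
in (B) for $\omega=\hF$.

For $p\geq1$ and $0<T<\infty$, define
\[
w_p:=p\phi-\rho,\qquad m_p:=\min_{U\times[0,T]}w_p,\qquad
b_p:=b+\frac\delta p .
\]
The minimum exists because $w_p\to+\infty$ along the curves. Since
$p\hO+\dd\rho\geq\hO+\dd\rho\geq\delta\alpha$ by semipositivity, we have
\begin{equation}\label{hess}
\dd w_p\leq p\,(F-b_p\alpha)\qquad\text{on }U.
\end{equation}
All constants below are independent of $p$ and $T$.

\subsection{Estimate for the eigenvalues}
Put $\kappa:=\delta/(1+(b+\delta)^2)$. Fix $A\geq\sigma$ so large that
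$A\kappa\geq B+1$ and $Aa_i\geq2$ for all $i$.

\begin{lem}\label{eigen}
For every $p\geq1$, we have $v\leq Cp^2e^{A(w_p-m_p)}$ on $U\times[0,T]$.
\end{lem}

\begin{proof}
By \eqref{flow} and \eqref{hess},
\[
\frac1p\heat w_p\geq\sum_{j=1}^2
\Big(\arctan\lambda_j+\frac{b_p-\lambda_j}{1+\lambda_j^2}\Big)
-\frac\pi2-\arctan b .
\]
The term $j=1$ is at least $\frac\pi2-\frac2{\lambda_1}$, because
$\arctan\lambda_1\geq\frac\pi2-\frac1{\lambda_1}$. The term $j=2$ is at least
$\arctan b_p$, because $\arctan$ is concave on $[0,\infty)$. As
$\arctan b_p-\arctan b\geq\kappa/p$, we get
$\heat w_p\geq\kappa-2p/\lambda_1$. Together with \eqref{evv}, this gives
\[
\heat(\log v-Aw_p)\leq-1+\frac{2Ap}{\lambda_1}.
\]
The function $\log v-Aw_p$ tends to $-\infty$ along the curves, so it has a
maximum on $U\times[0,T]$. At a maximum point, either $t=0$ or
$\lambda_1\leq2Ap$. In both cases $v\leq Cp^2$ there, by \eqref{elem}. Hence
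$\log v-Aw_p\leq\log(Cp^2)-Am_p$ everywhere.
\end{proof}

\subsection{\texorpdfstring{$C^0$}{C0}-estimate}

\begin{lem}\label{zero}
We have $|\phi_t|\leq C$ on $X$ for all $t\geq0$.
\end{lem}

\begin{proof}
Let $t_p\in[0,T]$ be a time at which $m_p$ is attained, and put
\[
g:=e^{-A(w_p(\cdot,t_p)-m_p)} .
\]
Since $Aa_i\geq2$, this extends by zero to a $C^2$ function on $X$, with
$\max g=1$. By \eqref{hess}, \eqref{elem} and Lemma \ref{eigen},
\[
\Delta_\alpha g\geq-Ag\,\Delta_\alpha w_p\geq-Ap\,(\lambda_1+\lambda_2)\,g
\geq-Ap\,vg\geq-Cp^3
\]
on $U$, and hence on $X$. Thus (C) gives $1\leq Cp^6\int_Xg\,\alpha^2$. Since
$g\leq g^{\sigma/A}$, we obtain
\begin{equation}\label{key}
e^{-\sigma m_p}\leq Cp^6\int_Xe^{-\sigma w_p(\cdot,t_p)}\,\alpha^2
\qquad\text{for all }p\geq1 .
\end{equation}

We use \eqref{key} in two ways. First, $w_1\geq\phi$, so (B) and Proposition
\ref{mono} give
\[
e^{-\sigma m_1}\leq Ce^{-\sigma\sup_X\phi_{t_1}}\leq C .
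\]
Second, $w_{2p}=2w_p+\rho\geq2m_p+\rho$ on $U\times[0,T]$, and $e^{-\sigma\rho}$
is integrable by (B). So $e^{-\sigma m_{2p}}\leq Cp^6e^{-2\sigma m_p}$, which
yields
\[
\frac{m_{2p}}{2p}\geq\frac{m_p}{p}-\frac{C(1+\log p)}{p}.
\]
The errors are summable over $p=1,2,4,\dots$, and $m_1\geq-C$. Hence
$m_p/p\geq-C$ for all these $p$, that is, $\phi\geq\rho/p-C$ on $U\times[0,T]$.
Let $p\to\infty$. Since $U$ is dense and $T$ is arbitrary, $\phi\geq-C$ on
$X\times[0,\infty)$.

For the upper bound, choose $L$ independent of $t$ with $\phi_t-\phi_0+L\geq0$.
By \eqref{elem} we have $\alpha\wedge F_0\geq\alpha^2$, so \eqref{two} gives
\[
\int_X(\phi_t-\phi_0+L)\,\alpha^2
\leq\int_X(\phi_t-\phi_0+L)\,\alpha\wedge(F_0+F_t)
\leq2L\,[\alpha]\cdot[\hF].
\]
Thus $\int_X\phi_t\,\alpha^2\leq C$, and $\sup_X\phi_t\leq C$ by (B).
\end{proof}

\subsection{Higher order estimates and the end of the proof}
Lemma \ref{zero} and the case $p=1$ of Lemma \ref{eigen} give
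$c\alpha\leq F_t\leq Ce^{-A\rho}\alpha$ on $U$ for all $t$. By (D), the family
$\{\phi_t\}_{t\geq1}$ is precompact in $C^\infty_{\rm loc}(U)$. It remains to
identify its limit points.

\begin{lem}\label{phase}
For $t\geq4$, we have $|\Theta-\hT|\leq Ct^{-1/2}$ on $X$.
\end{lem}

\begin{proof}
Take $h=\pm\sqrt t$, so that $t+h\geq t/2$. Between the times $t$ and $t+h$ we
have $\ddot\phi\leq2/(ct)$, by Theorem \ref{ltime}. Lemma \ref{zero} and
Taylor's formula give
\[
-C\leq\phi_{t+h}-\phi_t\leq h\dot\phi_t+\frac1c .
\]
The two choices of sign yield $\sqrt t\,|\dot\phi_t|\leq C$.
\end{proof}

Put $\Omega_t:=F_t-b\alpha$ and
$\e_s:=\sup_{X\times[s,\infty)}|\cot\Theta-\cot\hT|$. By Lemma \ref{phase},
$\e_s\to0$ as $s\to\infty$. By \eqref{cot},
\[
\Omega_t^2-(1+b^2)\alpha^2=2(\cot\hT-\cot\Theta)\,\alpha\wedge F_t .
\]
Combining this with \eqref{elem}, we have for $t\geq s$
\begin{equation}\label{almost}
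\Omega_t+\e_s\alpha\geq0,\qquad
\big|\Omega_t^2-(1+b^2)\alpha^2\big|\leq2\e_s\,\alpha\wedge F_t .
\end{equation}

\begin{lem}\label{unique}
As $t\to\infty$, the flow has only one limit point in $C^\infty_{\rm loc}(U)$.
\end{lem}

\begin{proof}
Let $\phi_{s_j}\to\psi$ and $\phi_{s'_j}\to\psi'$, where $s_j,s_j'\to\infty$.
Since the two limit points are arbitrary, it suffices to prove $\psi'\leq\psi$.
Passing to a subsequence of $(s_j')$, we may assume $s_j\leq s_j'$. By
\eqref{almost}, the forms $\Omega:=\hO+\dd\psi$ and $\Omega':=\hO+\dd\psi'$ are
semipositive on $U$ with square $(1+b^2)\alpha^2$. So they are positive definite
there.

For $s\leq t$ and $u=\phi_t-\phi_s$, Stokes' theorem, \eqref{almost} and Lemma
\ref{zero} give
\begin{align*}
\int_X\I\p u\wedge\bp u\wedge(\Omega_s+\Omega_t+2\e_s\alpha)
&=\int_Xu\,\big(\Omega_s^2-\Omega_t^2+2\e_s\,\alpha\wedge(F_s-F_t)\big)\\
&\leq4\e_s\sup_X|u|\int_X\alpha\wedge(F_s+F_t)\leq C\e_s .
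\end{align*}
The integrand on the left is non-negative. Taking $(s,t)=(s_j,s_j')$ and using
Fatou's lemma, we find
\[
\int_U\I\p(\psi'-\psi)\wedge\bp(\psi'-\psi)\wedge(\Omega+\Omega')=0 .
\]
As $U$ is connected, $\psi'-\psi$ is a constant $\gamma$.

To find the sign of $\gamma$, note that $\dd\rho=(\hF+\dd\rho)-\hF$ is a
difference of positive currents on $X$. So $\alpha\wedge\dd\rho$ is a finite
signed measure, and Lemma \ref{zero} gives
\[
\int_X(-\rho)\,\alpha\wedge F_t
=\int_X(-\rho)\,\alpha\wedge\hF-\int_X\phi_t\,\alpha\wedge\dd\rho\leq C .
\]
The measures $\mu_j:=\alpha\wedge(F_{s_j}+F_{s_j'})$ therefore satisfy
$\mu_j(\{\rho<-r\})\leq C/r$ for every $r>0$. Their total mass is
$2[\alpha]\cdot[\hF]>0$. The functions $\phi_{s_j'}-\phi_{s_j}$ are uniformly
bounded, and they tend to $\gamma$ uniformly on each compact set
$\{\rho\geq-r\}\subset U$. Hence, by \eqref{two},
\[
2\gamma\,[\alpha]\cdot[\hF]
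=\lim_{j\to\infty}\int_X(\phi_{s_j'}-\phi_{s_j})\,d\mu_j\leq0 .
\]
Thus $\psi'\leq\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Long time existence and the positivity of $F_t$ are Theorem \ref{ltime}. By
precompactness and Lemma \ref{unique}, $\phi_t$ converges in
$C^\infty_{\rm loc}(U)$ to a function $\phi_\infty$. It is bounded by Lemma
\ref{zero}. Its phase equals $\hT$ by Lemma \ref{phase}, so it solves
\eqref{dHYM} on $U$.

By dominated convergence, $\phi_t\to\phi_\infty$ in $L^1(X)$. Hence
$F_t\to F_{\phi_\infty}$ as currents on $X$, and $F_{\phi_\infty}\geq c\alpha$.
So $F_{\phi_\infty}$ is a K\"ahler current, and $\phi_\infty$ extends across the
curves as a bounded $\hF$-PSH function. By (E), the left side of \eqref{dHYM}
for $\phi_\infty$ is a signed measure on $X$ whose restriction to
$\bigcup_iC_i$ is zero. It also vanishes on $U$, and therefore it vanishes on
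$X$.
\end{proof}

%==============References==========================
\end{document}
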